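\documentclass{amsart}
\usepackage[margin=1.5in]{geometry}
\usepackage{enumerate}
\usepackage{amssymb}

\newcommand{\sectionbreak}{\vspace{15pt}\centerline{*\quad*\quad *}\vspace{8pt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[teo]{Remark}

\title{A short proof of Banach's isometric conjecture for $n=4k+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bor, Hern\'andez Lamoneda, Jim\'enez-Desantiago and Montejano proved that a real Banach space $V$ is a Hilbert space if its $n$-dimensional subspaces are mutually isometric for some $n=4k+1$ with $5\leq n<\dim V$ and $n\neq133$. We give a short proof of this theorem, valid for every $n\geq 4$ with $n\not\equiv 3$ mod 4. It needs neither the classification of compact Lie groups, used in the original proof, nor the Lipschitz regularization and integral formulas of the recent general solution by Lu and Yang. It rests on a characterization of ellipsoids, which comes down to the signs of a binary quadratic form at four points.
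\end{abstract}

\maketitle

\section{Introduction}

The following question appears in Banach's book of 1932 \cite[p.~244]{B}.

\smallskip

{\em Suppose that, for one integer $n$ with $2\leq n<\dim V$, any two $n$-dimensional subspaces of the Banach space $V$ are linearly isometric. Must the norm of $V$ come from an inner product?}

\smallskip

We consider real spaces only. It suffices to treat $\dim V=n+1$, because the hypothesis passes to every subspace of that dimension and the parallelogram law involves just two vectors at a time.

A positive answer was given by Auerbach, Mazur and Ulam \cite{AMU} for $n=2$, by Dvoretzky \cite{Dv} for $\dim V=\infty$, and by Gromov \cite{G} when $n$ is even or $\dim V\geq n+2$. Bor, Hern\'andez Lamoneda, Jim\'enez-Desantiago and Montejano \cite{BHJM} settled $n=4k+1\geq5$, $n\neq133$, and Ivanov, Mamaev and Nordskova \cite{IMN} settled $n=3$. In 2026 Lu and Yang \cite{LY} gave a proof for all odd $n$. See also the preprints of Zhang \cite{Z}, announcing a general solution, and of Mart\'inez-Sandoval \cite{MS}, on the kind of structure group responsible for the exception $n=133$.

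The purpose of this article is to give a simpler proof of the theorem of \cite{BHJM}. The argument covers $n=133$ and even $n\geq 4$ with no extra work.

\medskip\noindent{\bf Main theorem.} {\em Let $V$ be a real Banach space and let $4\leq n<\dim V$, with $n\not\equiv3$ mod $4$. If all $n$-dimensional subspaces of $V$ are linearly isometric, then $V$ is a Hilbert space.}

\medskip

By the reduction to $\dim V=n+1$, this is equivalent to a statement about the unit ball of $V$. Throughout, planes and hyperplanes are linear subspaces, and `symmetric' means symmetric about the origin.

\begin{teo}\label{thm:main}
Let $n\geq4$, $n\not\equiv3$ mod $4$. If the hyperplane sections of a symmetric convex body $B\subset\R^{n+1}$ are mutually linearly equivalent, then $B$ is an ellipsoid.
\end{teo}

As observed in \cite{BHJM}, a version without symmetry follows. Indeed, by \cite{Mo1}, a convex body whose sections by affine hyperplanes through an interior point are affinely equivalent is an ellipsoid or is symmetric about that point.

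\begin{rmk}
What is new here is the proof. The one in \cite{BHJM} shows that the sections are affine bodies of revolution. For this it uses theorems of Leonard \cite{L} and \v Cadek and Crabb \cite{CC}, the classification and representation theory of compact simple Lie groups, and a separate computation for $n=5$. The proof in \cite{LY} builds a Lipschitz bundle of isometries out of moment tensors, trivializes a pullback of it by Serre's finiteness theorem, and regularizes the trivialization. It then applies the degree formula for Lipschitz maps and unique factorization of polynomials.

None of these steps occurs below. Beyond basic facts on group actions, bundles and homotopy, we quote Brouwer's fixed point theorem and the fact, known since 1942 and also used in \cite{BHJM}, that $S^n$ has no two independent vector fields when $n\not\equiv3$ mod 4. Unlike \cite{LY}, we do not treat $n\equiv3$ mod 4.
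\end{rmk}

\subsection{Outline of the proof of the main theorem}
The proof has a geometric half and a topological half. We first fix some terminology.

Given a symmetric convex body $K\subset\R^n$, let $E$ be the space $\R^n$ with the norm $\|\cdot\|$ whose unit ball is $K$. An {\em embedding} is a norm-preserving linear map between normed spaces. The embeddings $E\to E$ form the {\em symmetry group} $G$ of $K$. It contains $-\mathrm{Id}$ and is closed and bounded in $\mathrm{End}(E)$. Thus $G$ is a compact Lie group, and its orbits in $E$ and in $E\times E$ are compact submanifolds. We are interested in two properties that $K$ may have.

\begin{enumerate}[(A)]
\item For every plane $\Sigma\subset E$ and all $a,b\in\Sigma\cap\partial K$, there are embeddings $j,j':\Sigma\to E$ with $j(a)=j'(b)$.
\item For all linearly independent $y,w\in E$, the orbit $\{(gy,gw)\mid g\in G\}$ has dimension at least $n-2$.
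\end{enumerate}

The geometric half says that together they characterize ellipsoids.

\begin{teo}\label{thm:char}
A symmetric convex body $K\subset\R^n$, $n\geq3$, with properties {\rm(A)} and {\rm(B)} is an ellipsoid.
\end{teo}

This is proved in Section \ref{sec:geo}. We take the $G$-invariant euclidean structure in which $K$ is closest to a ball, and suppose that $K$ is not a ball. Property (B) yields a plane $\Sigma$ in which points of $\partial K$ farthest from the origin alternate with nearest ones. The alternation forces every embedding $\Sigma\to E$ to preserve euclidean length. Then (A) fails for a farthest point $a$ and a nearest point $b$.

The topological half starts, as do \cite{BHJM} and \cite{LY}, from Gromov's observation \cite{G} that the isometries from $E$ to the hyperplanes of $V$ form a bundle over $S^n$. In Section \ref{sec:top} we deduce the following from it.

\begin{teo}\label{thm:top}
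Let $n\geq3$, and suppose that every hyperplane section of a symmetric convex body $B\subset\R^{n+1}$ is linearly equivalent to $K$. Then:
\begin{enumerate}[{\rm(}a{\rm)}]
\item $K$ has property {\rm(A)}.
\item If $n\not\equiv3$ mod $4$, then $K$ has property {\rm(B)}.
\end{enumerate}
\end{teo}

\sectionbreak

Theorem \ref{thm:main} follows at once. The hyperplane sections of $B$ are linearly equivalent to a single body $K$, which has properties (A) and (B) by Theorem \ref{thm:top} and is therefore an ellipsoid by Theorem \ref{thm:char}. Any two vectors lie in a hyperplane, so the norm with unit ball $B$ obeys the parallelogram law, and $B$ is an ellipsoid. \qed

\section{A characterization of ellipsoids}\label{sec:geo}

In this section we prove Theorem \ref{thm:char}. We assume throughout that $K$ has property (B) and is not an ellipsoid, and we show that (A) fails.

\subsection{Four preliminary lemmas}
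The $G$-invariant quadratic forms $Q$ with $Q\geq1$ on $\partial K$ make up a closed subset of a finite dimensional vector space. This subset is nonempty: average an inner product over $G$ and rescale. Choose in it a form $Q$ of least norm $\max_{\partial K}|Q|$, and call this norm $R^2$, with $R\geq1$. Write $\la\ ,\ \ra$ for the inner product defined by $Q$, and $|z|=Q(z)^{1/2}$. Then
\begin{equation}\label{eq:bounds}
\|z\|\leq|z|\leq R\|z\|\qquad\text{for all }z\in E.
\end{equation}
Both bounds are attained at nonzero vectors, the lower one because otherwise $Q$ could be scaled down. Since $K$ is not an ellipsoid, $R>1$.

Let $S=\{z\in E\mid |z|=1\}$, with the angular distance $d$, and let
$$M_-=\{z\in S\mid |z|=\|z\|\},\qquad M_+=\{z\in S\mid |z|=R\|z\|\}.$$
These are the directions of the points of $\partial K$ nearest to and farthest from the origin. They are disjoint, nonempty, compact and $G$-invariant, and in particular symmetric.

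The first lemma is an invariant form of the classical optimality condition of Behrend \cite{Be} and Ader \cite{Ad}.

\begin{lema}\label{lema:opt}
No $G$-invariant quadratic form $q$ satisfies $\max_{M_+}q<\min_{M_-}q$.
\end{lema}

\begin{proof}
Suppose $q$ does. After subtracting a multiple of $Q$, we have $q<0$ on $M_+$ and $q>0$ on $M_-$. Hence $Q<R^2$ on the compact set $\partial K\cap\{q\geq0\}$, and $Q>1$ on the compact set $\partial K\cap\{q\leq0\}$. For small $\varepsilon>0$ it follows that $1<Q+\varepsilon q<R^2$ on all of $\partial K$, contrary to the choice of $Q$.
\end{proof}

Let $\g$ be the Lie algebra of $G$; its elements are skew-symmetric operators on $E$. For $y\in S$, let $G_y$ be the stabilizer of $y$, and let
$$N_y=(\R y\oplus\g y)^\perp$$
be the normal space at $y$ of the orbit $Gy$ in $S$. It is preserved by $G_y$.

\begin{lema}\label{lema:normal}
For every $y\in S$, the space $N_y$ is nonzero and $G_y$ acts transitively on its $1$-dimensional subspaces.
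\end{lema}

\begin{proof}
Let $k=\dim Gy$, so that $\dim N_y=n-1-k$. If $N_y=0$, then $Gy$ is open and closed in $S$, hence equal to $S$. This is impossible, since no orbit meets both $M_+$ and $M_-$.

Now let $w\in N_y\cap S$. The orbit of the pair $(y,w)$ has dimension $k+\dim G_yw$, so (B) gives
$$\dim G_yw\geq n-2-k=\dim(N_y\cap S).$$
Thus $G_yw$ is open and closed in the sphere $N_y\cap S$. If $\dim N_y\geq2$, it is the whole sphere. If $\dim N_y=1$, there is nothing to prove.
\end{proof}

Fix $y\in S$ and $w\in N_y\cap S$. Let $\Sigma$ be the plane they span, and let $C$ be the great circle $\Sigma\cap S$. The next argument is familiar from the theory of polar representations \cite{Da}.

\begin{lema}\label{lema:circle}
Every nonempty closed $G$-invariant set $M\subset S$ meets $C$, and
$$d(s,M)=d(s,M\cap C)\qquad\text{for all }s\in C.$$
\end{lema}

\begin{proof}
For $X\in\g$, the skew-symmetric form $\la X\,\cdot\,,\cdot\,\ra$ vanishes on the pair $(y,w)$, hence on $\Sigma\times\Sigma$. So if $t\in C$ is orthogonal to $s$, then $t\in N_s$.

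Let $z$ be a point of $M$ nearest to $s$, that is, one maximizing $\la z,s\ra$. Differentiating along the orbit of $z$ gives $\la z,Xs\ra=-\la Xz,s\ra=0$ for all $X\in\g$. Therefore $z=\lambda s+v$ with $\lambda\in\R$ and $v\in N_s$. By Lemma \ref{lema:normal}, some $g\in G_s$ takes $v$ into $\R t$. Then $gz\in M\cap C$ and $d(s,gz)=d(s,z)$.
\end{proof}

We can now show that $M_+$ and $M_-$ alternate along half of $C$, in the manner of Chebyshev's alternation theorem.

\begin{lema}\label{lema:alt}
There are a basis $a,a'\in M_+$ of $\Sigma$ and points $b,b'\in M_-\cap C$ such that, in this basis, the product of the two coordinates is positive for $b$ and negative for $b'$.
\end{lema}

\begin{proof}
By Lemma \ref{lema:circle}, both $M_+$ and $M_-$ meet $C$. Take $b\in M_-\cap C$ and let $I$ be the component of $C\setminus M_+$ containing $b$. It is an open arc with endpoints $a,a'\in M_+$, and its length $2\alpha$ is at most $\pi$, since $M_+$ is symmetric.

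It suffices to find $b'\in M_-\cap C$ outside $I\cup(-I)$. Indeed, such a point differs from $\pm a$ and $\pm a'$, so $2\alpha<\pi$ and $a,a'$ is a basis of $\Sigma$. On $C$, the product of the coordinates is positive exactly on $I\cup(-I)$ and vanishes exactly at $\pm a,\pm a'$.

Suppose then that $M_-\cap C\subset I\cup(-I)$, and let $m$ be the midpoint of $I$. We claim that
$$Gm\cap C=\{m,-m\}.$$
Let $m'\in Gm\cap C$. By invariance and Lemma \ref{lema:circle},
$$d(m',M_+\cap C)=d(m,M_+\cap C)=\alpha,\qquad d(m',M_-\cap C)=d(m,M_-\cap C)<\alpha.$$
So the open arc of $C$ with midpoint $m'$ and length $2\alpha$ misses $M_+$ and meets $M_-$. It must then lie in $I$ or in $-I$. As these arcs have the same length, $m'=\pm m$, which proves the claim.

Let $t\in C$ be orthogonal to $m$. The claim and Lemma \ref{lema:circle} give $d(t,Gm)=\pi/2$. Since $Gm$ is symmetric, $t$ is orthogonal to the invariant subspace $U$ spanned by $Gm$. Let $q(z)$ be the squared length of the orthogonal projection of $z$ to $U$. This is a $G$-invariant quadratic form, and $q(z)=\la z,m\ra^2$ for $z\in\Sigma$, because $m\in U$ and $t\perp U$. Hence
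$$q\leq\cos^2\alpha\ \text{ on }M_+\cap C,\qquad q>\cos^2\alpha\ \text{ on }M_-\cap C.$$
Every orbit in $S$ meets $C$, so these inequalities hold on all of $M_+$ and $M_-$ respectively. This contradicts Lemma \ref{lema:opt}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:char}}
Let $a,a',b,b'$ be as in Lemma \ref{lema:alt}, and let $j:\Sigma\to E$ be any embedding. Consider the quadratic form $f(z)=|j(z)|^2-|z|^2$ on $\Sigma$. Since $\|j(z)\|=\|z\|$, the bounds \eqref{eq:bounds} show that $f\leq0$ on $M_+\cap C$ and $f\geq0$ on $M_-\cap C$. Write
$$f(\xi a+\eta a')=\lambda\xi^2+\mu\,\xi\eta+\nu\eta^2.$$
Then $\lambda=f(a)\leq0$ and $\nu=f(a')\leq0$. Next, $f(b)\geq0$ gives $\mu\geq0$, while $f(b')\geq0$ gives $\mu\leq0$. So $\mu=0$, and now $f(b)\geq0$ forces $\lambda=\nu=0$.

Thus every embedding $\Sigma\to E$ preserves euclidean length. The points $Ra$ and $b$ of $\Sigma\cap\partial K$ have euclidean lengths $R>1$ and $1$, so no two embeddings can send them to the same point. Hence (A) fails. \qed

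\section{Vector fields on spheres}\label{sec:top}

Let $B$ and $K$ be as in Theorem \ref{thm:top}, and let $V$ be $\R^{n+1}$ with the norm whose unit ball is $B$. In this section $S^n$ is the standard round sphere of $\R^{n+1}$, and its tangent space at $u$ is the hyperplane $u^\perp\subset V$.

\subsection{A reminder on vector fields and on the bundle of isometries}
We use the following classical result.

\begin{teo}\label{thm:fields}
If $n\not\equiv3$ mod $4$, then any two continuous tangent vector fields on $S^n$ are linearly dependent at some point.
\end{teo}

For even $n$ this follows from the hairy ball theorem. For $n=4k+1$ it is due to Eckmann \cite{E} and G.~W.~Whitehead \cite{W}; see also \cite[\S27]{St}.

The next lemma is the form in which we need Gromov's observation; compare \cite[Lemma 2]{G} and \cite{BHJM}.

\begin{lema}\label{lema:bundle}
On every closed hemisphere $D\subset S^n$ there is a continuous family of embeddings $A_u:E\to V$, $u\in D$, with $A_u(E)=u^\perp$.
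\end{lema}

\begin{proof}
Let $F$ be the manifold of pairs $(u,A)$, where $u\in S^n$ and $A:E\to u^\perp$ is a linear isomorphism. The compact Lie group $G$ acts smoothly and freely on $F$ by composition, so $F\to F/G$ is a fibre bundle.

Let $P\subset F$ be the invariant subset where $A$ preserves norms. It is closed and bounded in $S^n\times\mathrm{Hom}(E,V)$, being defined there by the conditions $Az\perp u$ and $\|Az\|=\|z\|$ for all $z$. Thus $P$ is compact. By hypothesis, $P$ contains exactly one orbit over each $u$. The continuous bijection $P/G\to S^n$ is therefore a homeomorphism. Restricting $F\to F/G$ to $P/G$, we see that $P\to S^n$ is a fibre bundle. Its restriction to the disc $D$ is trivial and so has a section.
\end{proof}

\subsection{Proof of Theorem \ref{thm:top}a (one vector field)}
We first show that any point of $\partial K$ can be placed at any point of $\partial B$. For the poles of a body of revolution this is the surjectivity of the field of axes in \cite{BHJM}, and for odd $n$ it also follows from the degree computation in \cite{LY}. We obtain it from a vector field on a single hemisphere, a device used by Montejano to prove that the sections are symmetric (see \cite[\S3.1]{Mo2}).

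\begin{lema}\label{lema:onto}
For all $y\in\partial K$ and $x\in\partial B$ there is an embedding $A:E\to V$ with $Ay=x$.
\end{lema}

\begin{proof}
Let $D$ be the closed hemisphere whose pole is in the direction of $x$. At every point of $\partial D$, the inward normal to $\partial D$ in $D$ has the direction of $x$. With $A_u$ as in Lemma \ref{lema:bundle}, $u\mapsto A_uy$ is a tangent vector field on $D$ without zeros.

Such a field points along the inward normal at some point of $\partial D$. Indeed, stereographic projection, which preserves angles, turns it into a field $v$ without zeros on the euclidean unit disc. By Brouwer's theorem the map $p\mapsto-v(p)/|v(p)|$ has a fixed point. This is a boundary point $p$ at which $v(p)$ is a positive multiple of $-p$.

So $A_uy=\lambda x$ for some $u\in\partial D$ and $\lambda>0$. Taking norms gives $\lambda=1$.
\end{proof}

Now let $\Sigma\subset E$ be a plane and let $a,b\in\Sigma\cap\partial K$. Choose $x\in\partial B$. By Lemma \ref{lema:onto} there are embeddings $A,A':E\to V$ with $Aa=x=A'b$. The planes $A\Sigma$ and $A'\Sigma$ share the vector $x$, so their sum has dimension at most $3\leq n$ and lies in a hyperplane $H\subset V$. Let $T:H\to E$ be a linear isometry. Then $j=TA|_\Sigma$ and $j'=TA'|_\Sigma$ are embeddings with $j(a)=Tx=j'(b)$. \qed

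\subsection{Proof of Theorem \ref{thm:top}b (two vector fields)}
The idea is that of the lower bound for $\dim G$ in \cite[Proposition 3.1]{CC} and \cite{BHJM}, applied to an orbit instead of the group.

Let $W\subset E\times E$ be the space of linearly independent pairs. It fibres over $E\setminus\{0\}\simeq S^{n-1}$, and the fibre is the complement of a line, which is homotopy equivalent to $S^{n-2}$. So $W$ is $(n-3)$-connected. Suppose that the orbit $O$ of some $(y,w)\in W$ has dimension at most $n-3$. As a compact smooth manifold, $O$ is a cell complex of that dimension, so the inclusion $O\to W$ is null homotopic.

Split $S^n$ into two closed hemispheres $D^+$ and $D^-$, and let $A_u^+$ and $A_u^-$ be the families given by Lemma \ref{lema:bundle}. For $u$ on the equator, $\chi(u)=(A_u^-)^{-1}A_u^+$ belongs to $G$ and depends continuously on $u$. The map $u\mapsto(\chi(u)y,\chi(u)w)$ from the equator to $W$ factors through $O$, so it is null homotopic. It therefore extends to a continuous map $u\mapsto(y(u),w(u))$ from $D^-$ to $W$. The pairs
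$$\bigl(A_u^+y,\ A_u^+w\bigr),\quad u\in D^+,\qquad\text{and}\qquad\bigl(A_u^-y(u),\ A_u^-w(u)\bigr),\quad u\in D^-,$$
agree on the equator. Together they define two continuous tangent vector fields on $S^n$ that are everywhere independent, contrary to Theorem \ref{thm:fields}. \qed

\begin{rmk}
The proofs of Theorems \ref{thm:char} and \ref{thm:top} never use the triangle inequality. They need only that $\|\cdot\|$ is continuous, absolutely homogeneous and positive away from the origin. Theorem \ref{thm:main} therefore holds for every symmetric star body with a positive continuous radial function, whether or not that function is Lipschitz.
\end{rmk}

\end{document}
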